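\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*),ref=(\arabic*)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (#2)\textbf{.}\ }

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\oB}{\overline{B_\rho}}
\newcommand{\MP}{\mathcal M^+(\oB)}
\newcommand{\wu}{\widehat u}
\newcommand{\wv}{\widehat v}
\newcommand{\ww}{\widehat w}
\newcommand{\wV}{\widehat V}
\newcommand{\one}{\mathbf 1}
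\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of local well-posedness for a nonlocal\\ cell-cell adhesion model with receptor binding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the local well-posedness theorem of Rajendran and Zhigun for a porous media equation with nonlocal adhesion, coupled to a nonlinear integral equation for the fraction of bound receptors. Once its denominator is cleared, the integral equation is quadratic, and a single two-valued test function yields uniqueness and Lipschitz dependence on the density. The system thus reduces to a scalar equation. We solve a truncation of it by Galerkin's method. One $L^1$ inequality then removes the truncation and gives uniqueness and stability. Three hypotheses of the original theorem turn out to be unnecessary: closeness to a reference solution, non-degeneracy of that solution, and a restriction linking the radius of the support to the mass.
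\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem
\begin{subequations}\label{PDE}
\begin{alignat}{2}
&\partial_tu=\Delta u^2-\nabla\cdot\big(wu\chi(u)(\nabla H\star u)\big)&&\qquad\text{in }(0,T]\times\R^d,\\
&u(0,\cdot)=u_0&&\qquad\text{in }\R^d,
\end{alignat}
\end{subequations}
coupled to the integral equation
\begin{equation}\label{IE}
w=\Y_t(u,w):=\frac{\G_t^+((1-w)u)}{\G_t^+((1-w)u)+\G_t^-(wu)}\qquad\text{in }\{u>0\}.
\end{equation}
The unknowns are $u\ge0$ and $w\in[0,1]$, the dimension $d\in\mathbb N$ is arbitrary, $\star$ is the spatial convolution, $0<T\le T_0$, and
\begin{subequations}\label{Par}
\begin{align}
&\chi\in C_b^1([0,\infty)),\qquad\chi(0)=0,\\
&H(x):=-\int_0^{\min\{|x|,1\}}F(s)\,ds,\qquad F\in C^1([0,\infty)),\\
&\G_t^\pm\mu(x):=\int G^\pm(t,x,y)\,d\mu(y),\qquad
G^\pm(t,x,y):=\varphi^\pm(|x-y|)K^\pm\Big(t,\frac{x+y}2\Big),\\
&\varphi^\pm(s):=\big(1-s^{b^\pm}\big)^{\pm a^\pm}\text{ for }s\in[0,1),\qquad\varphi^\pm(s):=0\text{ for }s\ge1,\\
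&K^\pm\in C^2([0,T_0]\times\R^d;(0,\infty)),\qquad a^\pm>0,\qquad b^\pm\ge2.
\end{align}
\end{subequations}
Here $u$ is the density of a cell population. It spreads by porous media (PM) diffusion and is transported by an adhesion velocity of the kind introduced in \cite{APS}. The factor $w$ is the fraction of receptors that are bound, and \eqref{IE} says that binding, at rate $G^+$, is in balance with unbinding, at rate $G^-$. Rajendran and Zhigun \cite{RZ} proposed this system as a variant of their multiscale model \cite{ZR}.

The main theorem of \cite{RZ}, Theorem 4.8 there, gives local existence, local uniqueness, and Lipschitz dependence on $u_0$. It applies to bounded initial values with small support that are close to a measure $\mu_0$ for which \eqref{IE} has a non-degenerate solution $w_0$. We know of no other proof of this result. Our purpose is to give a simpler one. It uses none of the results of \cite{RZ}, and it needs no reference pair $(\mu_0,w_0)$.

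Section~\ref{SecCh} compares the two arguments and names the sources of the ideas involved. Section~\ref{SecPre} fixes notation, and Section~\ref{SecMain} states the results. Equation \eqref{IE} is solved in Section~\ref{SecIE}. Section~\ref{SecPM} contains two lemmas on the PM equation with a prescribed drift, and Section~\ref{SecProof} completes the proof.

\section{Analytical obstacles in \texorpdfstring{\eqref{PDE}--\eqref{IE}}{the system} and their treatment}\label{SecCh}
The proof in \cite{RZ} is built on three contractions: one for \eqref{IE}, one for \eqref{PDE}, and one for their coupling. We avoid all three, beginning with the integral equation.
\begin{enumerate}[label=(IE\arabic*),leftmargin=*]
\item The kernel $G^-$ is singular at $|x-y|=1$, and the denominator in \eqref{IE} vanishes far from the support of $u$. On this point we follow \cite{RZ}: we work in a ball of diameter less than one and compare densities in the Kantorovich-Rubinstein (KR) norm.
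\item In \cite{RZ}, equation \eqref{IE} is solved by an implicit function argument. This calls for estimates on first and second derivatives of $\Y$ and for the hypothesis that $\mathrm{id}-\partial_w\Y(\mu_0,w_0)$ be invertible. We clear the denominator instead. The result is quadratic in $w$, so the difference of two solutions satisfies an exact linear equation, see \eqref{lin}. Because $G^\pm$ are symmetric in $x$ and $y$, this equation is \emph{always} stable, and this is the main new observation. It is a continuous relative of the inverse bounds for positive, diagonally balanced matrices, compare \cite{CDS,HLW}.
\end{enumerate}
Inserting the solution of \eqref{IE} into \eqref{PDE} leaves a scalar equation. For constant $w$ and $\chi$ and smooth $H$, such equations were studied in \cite{BCM,BS}.
\begin{enumerate}[label=(PDE\arabic*),leftmargin=*]
\item For a prescribed drift, \cite{RZ} proves uniqueness in $H^{-1}$ and derives boundedness and $L^1$ stability from regularised quasilinear problems in expanding balls. A separate comparison principle controls the support. We obtain all of this from one inequality for weak solutions, Lemma~\ref{LemComp}. Its proof is the classical duality method, see \cite{ACP}, \cite[Chapter 6]{Vazquez}, and, for equations with drift, \cite{BH,KZ}.
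\item Since that inequality applies to weak solutions, the approximations need not preserve sign, height, or support. We can therefore apply Galerkin's method directly to a truncation of the coupled equation. The limit is identified by a standard combination of compactness and monotonicity, compare \cite{ACM,Moussa}.
\end{enumerate}
We also retain from \cite{RZ} the elementary estimates \eqref{fLip} and \eqref{conv}, the use of a paraboloid as a barrier, and the idea of estimating in $L^1$ the effect of a change of drift.

\section{Preliminaries}\label{SecPre}
\subsection{Notation}
Throughout, \eqref{Par} is assumed and $\rho\in(0,1/2)$ is fixed. We write $B_r$ for the open ball of radius $r$ about the origin, $E_T:=(0,T)\times\R^d$, and $u(t):=u(t,\cdot)$. Function spaces are over $\R^d$ unless indicated otherwise, $\|\cdot\|_p$ is the norm of $L^p$, and $\|w\|_{1,\infty}:=\|w\|_\infty+\|\nabla w\|_\infty$. A Lipschitz function $w$ on $\oB$ is extended to $\R^d$ by composing it with the nearest point projection onto $\oB$. This changes neither its range nor $\|w\|_{1,\infty}$.

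The finite positive Radon measures on $\oB$ form the set $\MP$. We identify densities with measures and write $|\mu|$ for the total variation. The KR norm of a signed measure $\sigma$ on $\oB$ with $\sigma(\oB)=0$ is
\begin{equation}\label{KR}
\|\sigma\|_{KR}:=\sup\Big\{\int\phi\,d\sigma:\ \phi\text{ is $1$-Lipschitz on }\oB\Big\}\le\rho|\sigma|.
\end{equation}
The letter $C$ denotes constants that depend only on $d$, $\rho$, the parameters in \eqref{Par}, and, in Section~\ref{SecProof}, the numbers $m$ and $m_\infty$.

\subsection{Auxiliary facts}
Put $f(s):=s\chi(s)$ and $L:=\sup|\chi'|$. As $\chi(0)=0$, we have
\begin{equation}\label{fLip}
|f'(s)|\le2Ls,\qquad|f(s_1)-f(s_2)|\le L|s_1^2-s_2^2|\qquad\text{for }s,s_1,s_2\ge0.
\end{equation}

The field $\nabla H=-\one_{B_1}F(|x|)x/|x|$ is bounded and compactly supported. It is piecewise $C^1$ if $d=1$. If $d\ge2$, it lies in $W^{1,1}(B_1)$, its gradient being $O(1/|x|)$, and it has a bounded jump across $\partial B_1$. In both cases $\Delta H$ is a finite measure. The identity $\nabla\cdot(w(\nabla H\star u))=\nabla w\cdot(\nabla H\star u)+w(\Delta H\star u)$ and Young's inequality give
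\begin{equation}\label{conv}
\|w(\nabla H\star u)\|_\infty+\|\nabla\cdot(w(\nabla H\star u))\|_p\le C\|w\|_{1,\infty}\|u\|_p\qquad\text{for }p\in\{1,\infty\}.
\end{equation}

We need only one result from parabolic theory, and it is linear, see \cite[Chapters I, III, IV]{LSU}. Let $\alpha$ and $\beta$ be smooth on $[0,t]\times\R^d$ and bounded together with all their derivatives, let $\inf\alpha>0$, and let $\theta\in C_c^\infty(\R^d;[0,1])$. Then the backward problem
\begin{equation}\label{dual}
\partial_s\phi+\alpha(\Delta\phi+\beta\cdot\nabla\phi)=0\quad\text{in }E_t,\qquad\phi(t)=\theta,
\end{equation}
has a solution $\phi\in C^1([0,t];H^2)$ with $0\le\phi\le1$.

\section{Problem setting and main results}\label{SecMain}
\begin{Definition}[Solutions to \eqref{PDE}--\eqref{IE}]\label{DefSol}
A pair $(u,w):[0,T]\times\R^d\to[0,\infty)\times[0,1]$ is a solution on $[0,T]$ if:
\begin{enumerate}
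\item\label{D1} $u\in L^\infty(E_T)$ is continuous in time, weakly in $L^1$ and weakly-$*$ in $L^\infty$, and $u(0)=u_0$;
\item\label{D2} $u^{3/2}\in L^2(0,T;H^1)$, $\partial_tu\in L^2(0,T;H^{-1})$, and $\partial_tu$ is essentially bounded in time with values in $(W^{2,p})'$ for every $p\in[1,\infty]$;
\item\label{D3} $wu$ is measurable and, with $V:=w(\nabla H\star u)$, we have a.e.\ in $(0,T)$
\begin{alignat*}{2}
\langle\partial_tu,\phi\rangle&=-\int(\nabla u^2-f(u)V)\cdot\nabla\phi\,dx&&\qquad\text{for }\phi\in H^1,\\
\langle\partial_tu,\phi\rangle&=\int u^2\Delta\phi+f(u)V\cdot\nabla\phi\,dx&&\qquad\text{for }\phi\in W^{2,p},\ p\in[1,\infty];
\end{alignat*}
\item\label{D4} for every $t\in[0,T]$, $w(t)$ is Borel, and a.e.\ in $\{u(t)>0\}$ we have $\G_t^-u(t)<\infty$ and $w(t)=\Y_t(u(t),w(t))$.
\end{enumerate}
\end{Definition}
This is \cite[Definition 4.4]{RZ} with two conventions made explicit: weak continuity in $L^\infty$ refers to the weak-$*$ topology, and $\G_t^-u$ has to be finite where \eqref{IE} is imposed.

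\begin{Theorem}[Well-posedness of \eqref{IE}]\label{ThmIE}
For every $t\in[0,T_0]$ and $\mu\in\MP\setminus\{0\}$, exactly one Borel function $w:\oB\to[0,1]$ satisfies
\begin{equation}\label{IEball}
w=\Y_t(\mu,w)\qquad\text{in }\oB.
\end{equation}
This function, denoted by $\W(t,\mu)$, belongs to $C^2(\oB;(0,1))$. There is a constant $C_1$, depending only on $d$, $\rho$, and $G^\pm$, such that $\|\W(t,\mu)\|_{1,\infty}\le C_1$ and
\begin{equation}\label{WLip}
\|\W(t,\mu)-\W(s,\nu)\|_{1,\infty}\le C_1\Big(|t-s|+\frac1m\|\mu-\nu\|_{KR}\Big)\qquad\text{whenever }|\mu|=|\nu|=m>0.
\end{equation}
\end{Theorem}
The proof is in Section~\ref{SecIE}.

\begin{Theorem}[Local well-posedness of \eqref{PDE}--\eqref{IE}]\label{ThmMain}
Let $m,m_\infty>0$ and
\[
U_0:=\big\{u_0\in L^\infty:\ 0\le u_0\le m_\infty,\ \ \supp u_0\subset\overline{B_{\rho/4}},\ \ \|u_0\|_1=m\big\}.
\]
There are $T_1\in(0,T_0]$ and $C_2>0$, depending only on $d$, $\rho$, $m$, $m_\infty$, and the parameters in \eqref{Par}, with the following properties.
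\begin{enumerate}
\item\label{M1} For each $u_0\in U_0$ there is a solution $(u,w)$ on $[0,T_1]$ such that $w\in C([0,T_1];W^{1,\infty})$ and, for all $s,t\in[0,T_1]$,
\begin{gather}
\supp u(t)\subset\overline{B_{\rho/2}},\qquad\|u(t)\|_1=m,\qquad w(t)=\W(t,u(t))\in C^2(\oB;(0,1)),\nonumber\\
\|u(t)-u(s)\|_{KR}\le C_2|t-s|^{1/2}.\label{Hoelder}
\end{gather}
\item\label{M2} Let $T\le T_1$, and let $(\wu,\ww)$ be a solution on $[0,T]$ with the same initial value and with $\ww\in C([0,T];W^{1,\infty})$. Then, for all $t\in[0,T]$, we have $\wu(t)=u(t)$ a.e.\ and $\ww(t)=w(t)$ in $\supp u(t)$. If $(\wu(t),\ww(t))$ satisfies \eqref{IEball}, then $\ww(t)=w(t)$ in all of $\oB$.
\item\label{M3} The solutions from \ref{M1} with initial values $u_0,\wu_0\in U_0$ satisfy
\[
\sup_{[0,T_1]}\|u-\wu\|_1+\sup_{[0,T_1]}\|w-\ww\|_{1,\infty}\le C_2\|u_0-\wu_0\|_1.
\]
\item\label{M4} Let $(\mu_0,w_0)$ solve \eqref{IEball} at $t=0$, with $|\mu_0|=m$, and let $R_1,R_2>0$ satisfy $C_1R_2\le mR_1$. There is $T_*\in(0,T_1]$, depending in addition only on $R_2$, such that $\|u_0-\mu_0\|_{KR}\le R_2/2$ implies
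\[
\|u(t)-u_0\|_{KR}<R_2/2,\qquad\|w(t)-w_0\|_{1,\infty}<R_1\qquad\text{for all }t\in[0,T_*].
\]
\end{enumerate}
\end{Theorem}
The proof is in Section~\ref{SecProof}.

\begin{Remark}[Relation to \cite{RZ}]
Theorem~\ref{ThmIE} gives \cite[Theorem 4.5]{RZ} for any radii with $C_1R_2\le mR_1$, and Theorem~\ref{ThmMain} gives \cite[Theorem 4.8]{RZ} with these radii. Closeness to $\mu_0$ enters only in part \ref{M4}, which says that it persists. We do not use the invertibility of $\mathrm{id}-\partial_w\Y(\mu_0,w_0)$, the condition $\rho m\|\chi'\|_\infty\|F\|_{L^\infty(0,1)}<d+2$, or, for uniqueness, the closeness of $\ww$ to $w_0$.
\end{Remark}

\begin{Remark}[Uniqueness of $w$]
In \cite[Theorem 4.8]{RZ}, the equality $\ww=w$ is stated in $\oB$ and is deduced from uniqueness for \eqref{IEball}. It therefore presupposes that $\ww$ solves the integral equation in the whole ball, as in the last sentence of part \ref{M2}. This proviso cannot be dropped. Adding to $w$ a small smooth function supported in $B_\rho\setminus\overline{B_{\rho/2}}$ leaves $wu$ unchanged, and so produces another solution that obeys the bounds in part \ref{M4}.
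\end{Remark}

\section{Well-posedness of \texorpdfstring{\eqref{IE} for fixed $u$ (proof of Theorem~\ref{ThmIE})}{the integral equation}}\label{SecIE}
\begin{proof}[Proof of Theorem~\ref{ThmIE}]
Since $2\rho<1$ and $b^\pm\ge2$, the kernels $G^\pm$ are $C^2$ on $[0,T_0]\times\oB\times\oB$, and $0<g_0\le G^\pm\le g_1$ there for some constants $g_0,g_1$. Multiplying $\mu$ by a positive number does not change $\Y_t(\mu,w)$, so we consider probability measures only.

\step{1}{Existence and regularity}
For Borel $w:\oB\to[0,1]$, the numerator and the denominator of $\Y_t(\mu,w)$ are bounded by $C$ in $C^2(\oB)$, and the denominator is at least $g_0$. Hence
\begin{equation}\label{C2}
\|\Y_t(\mu,w)\|_{C^2(\oB)}\le C,
\end{equation}
and $\Y_t(\mu,\cdot)$ is a continuous compact self-map of $C(\oB;[0,1])$. Schauder's theorem provides a solution of \eqref{IEball}. Every Borel solution is bounded in $C^2$ by \eqref{C2}. If a solution vanished at some point, then $(1-w)\mu=0$, so that $w=\Y_t(\mu,w)\equiv0$ and therefore $\mu=0$, which is false. The value $1$ is excluded in the same way.

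\step{2}{The equation for a difference}
Let $w$ and $\ww$ be any solutions for $(t,\mu)$ and $(s,\nu)$, respectively, and put $\delta:=|t-s|+\|\mu-\nu\|_{KR}$. With
\[
q_w(t,x,y):=G^-(t,x,y)w(x)w(y)-G^+(t,x,y)(1-w(x))(1-w(y)),
\]
the two equations read $\int q_w(t,\cdot,y)\,d\mu(y)=0$ and $\int q_{\ww}(s,\cdot,y)\,d\nu(y)=0$. By \eqref{C2}, both $q_{\ww}$ and $\nabla_xq_{\ww}$ are Lipschitz in $(t,y)$ with constant $C$. Replacing $(s,\nu)$ by $(t,\mu)$ in the second equation thus leaves a residual
\begin{equation}\label{res}
r:=\int q_{\ww}(t,\cdot,y)\,d\mu(y)\qquad\text{with}\qquad\|r\|_{1,\infty}\le C\delta.
\end{equation}
Set $h:=\ww-w$, $\overline w:=(w+\ww)/2$, and
\[
k(x,y):=\overline w(x)G^-(t,x,y)+(1-\overline w(x))G^+(t,x,y)\in[g_0,g_1].
\]
We have $\ww(x)\ww(y)-w(x)w(y)=h(x)\overline w(y)+\overline w(x)h(y)$, and similarly for $1-\ww$ and $1-w$. Subtracting the equation for $w$ from \eqref{res} and using $G^\pm(t,x,y)=G^\pm(t,y,x)$, we find
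\begin{equation}\label{lin}
h(x)\int k(y,x)\,d\mu(y)+\int k(x,y)h(y)\,d\mu(y)=r(x)\qquad\text{for }x\in\oB.
\end{equation}

\step{3}{The test function}
After changing the signs of $h$ and $r$ if necessary, $A:=\{h\ge0\}$ has $\mu(A)\ge1/2$. Let $\kappa:=g_0/g_1\le1$, and let $\phi:=1$ in $A$ and $\phi:=-1-\kappa$ outside $A$. Integrate \eqref{lin} against $\phi\mu$ and interchange $x$ and $y$ in the first term:
\[
\int\phi r\,d\mu=\int hI\,d\mu,\qquad I(y):=\int k(x,y)\big(\phi(x)+\phi(y)\big)\,d\mu(x).
\]
If $y\in A$, then $I(y)\ge2g_0\mu(A)-\kappa g_1(1-\mu(A))\ge g_0/2$. If $y\notin A$, then $\phi(x)+\phi(y)\le-\kappa$ for all $x$, so $I(y)\le-\kappa g_0$. Thus $hI\ge\frac12\kappa g_0|h|$ everywhere, and \eqref{res} gives
\[
\int|h|\,d\mu\le C\delta.
\]
As $k$ is bounded in $C^1$, the second term in \eqref{lin} is now at most $C\delta$ in $\|\cdot\|_{1,\infty}$. The coefficient of $h(x)$ in the first term is bounded in $C^1$ and is at least $g_0$. Dividing by it, we obtain $\|h\|_{1,\infty}\le C\delta$. For $\delta=0$ this is uniqueness, and in general it is \eqref{WLip}.
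\end{proof}

\section{A PDE with PM diffusion and prescribed drift}\label{SecPM}
In this Section we fix a truncation level $M>0$ and a field $V\in L^\infty(E_T;\R^d)$. Define
\[
\tau(s):=\min\{s_+,M\},\qquad\PP_Vu:=\partial_tu-\Delta\big(\tau(u)^2\big)+\nabla\cdot\big(f(\tau(u))V\big).
\]
The operator $\PP_V$ takes values in $L^2(0,T;H^{-1})$ on the class
\[
X_T:=\big\{u:[0,T]\to L^2\text{ weakly continuous}:\ \partial_tu\in L^2(0,T;H^{-1}),\ \tau(u)^2\in L^2(0,T;H^1)\big\}.
\]
If $(u,w)$ is a solution in the sense of Definition~\ref{DefSol} and $M\ge\|u\|_{L^\infty(E_T)}$, then $u\in X_T$ and $\PP_Vu=0$ for $V=w(\nabla H\star u)$.

\subsection{Comparison in \texorpdfstring{$L^1$}{L1}}
\begin{Lemma}\label{LemComp}
Let $u,\wu\in X_T$ and $g:=\PP_Vu-\PP_V\wu\in L^2(E_T)$. Then $z:=u-\wu$ satisfies
\[
\int z_+(t)\,dx\le\int z_+(0)\,dx+\iint_{E_t}g_+\,dx\,ds\qquad\text{for all }t\in[0,T].
\]
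\end{Lemma}
\begin{proof}
By \eqref{fLip}, there are measurable $a$ and $b$, with $0\le a\le2M$ and $|b|\le\Lambda:=L\|V\|_{L^\infty(E_T)}$, such that
\[
\tau(u)^2-\tau(\wu)^2=az,\qquad\big(f(\tau(u))-f(\tau(\wu))\big)V=abz.
\]
Thus $\partial_tz=\Delta(az)-\nabla\cdot(abz)+g$. Let $a_n$ and $b_n$ be mollifications of $a$ and $b$. They obey the same bounds and converge a.e. For $\eps\in(0,1)$ and $\theta\in C_c^\infty(\R^d;[0,1])$, let $\phi$ solve \eqref{dual} with $\alpha:=a_n+\eps$ and $\beta:=b_n$. Multiplying \eqref{dual} by $2\Delta\phi$ gives
\[
\frac d{ds}\|\nabla\phi\|_2^2=2\int\alpha\Delta\phi\,(\Delta\phi+b_n\cdot\nabla\phi)\,dx\ge\int\alpha|\Delta\phi|^2\,dx-(2M+1)\Lambda^2\|\nabla\phi\|_2^2.
\]
By Gr\"onwall's inequality, applied backwards from $s=t$, the functions $\nabla\phi$ and $\sqrt\alpha\,\Delta\phi$ are bounded in $L^2(E_t)$ by a constant $C_\theta$ independent of $n$ and $\eps$. Testing the equation for $z$ with $\phi$ and using $0\le\phi\le1$, we get
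\begin{align*}
\int z(t)\theta\,dx&=\int z(0)\phi(0)\,dx+\iint_{E_t}g\phi+z(a-\alpha)\Delta\phi+z(ab-\alpha b_n)\cdot\nabla\phi\,dx\,ds\\
&\le\int z_+(0)\,dx+\iint_{E_t}g_+\,dx\,ds+C_\theta\Big(\Big\|z\frac{a-\alpha}{\sqrt\alpha}\Big\|_{L^2(E_t)}+\|z(ab-\alpha b_n)\|_{L^2(E_t)}\Big).
\end{align*}
As $n\to\infty$, dominated convergence shows that the last bracket tends to a limit not exceeding $(\sqrt\eps+\eps\Lambda)\|z\|_{L^2(E_t)}$. Let $\eps\to0$ and take the supremum over $\theta$.
\end{proof}

\subsection{Control of height and support for small times}
\begin{Lemma}\label{LemBar}
Let $|V|\le N$ and $|\nabla\cdot V|\le N$ in $E_T$. For $r>0$ set
\begin{equation}\label{lambda}
\lambda:=4M\big(2r^{-2}+NL(1+2r^{-1})\big).
\end{equation}
If $u\in X_T$, $\PP_Vu=0$, and $0\le u(0)\le\frac M4\one_{B_r}$, then
\[
0\le u(t)\le M\one_{B_{2r}}\quad\text{a.e.}\qquad\text{and}\qquad\|u(t)\|_1=\|u(0)\|_1\qquad\text{for all }t\le\min\{T,2/\lambda\}.
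\]
\end{Lemma}
\begin{proof}
For $t\le2/\lambda$, the Lipschitz function
\[
U(t,x):=\frac M4\Big(2+\lambda t-\frac{|x|^2}{r^2}\Big)_+
\]
satisfies $u(0)\le U(0)$, $U\le M\one_{B_{2r}}$, and $|\nabla U|\le M/r$. The field $\nabla U^2=-MUx/r^2$ is Lipschitz as well. Hence $\PP_VU$ is a bounded function that vanishes a.e.\ in $\{U=0\}$. In $\{U>0\}$ we have $\Delta U^2\le2|\nabla U|^2$, so \eqref{fLip} gives
\[
\PP_VU\ge\frac{M\lambda}4-\frac{2M^2}{r^2}-N\Big(LM^2+\frac{2LM^2}r\Big)=0.
\]
Lemma~\ref{LemComp}, applied to the pairs $(0,u)$ and $(u,U)$, yields $0\le u(t)\le U(t)$. A test function equal to $1$ in $B_{2r}$ then shows that the mass is conserved.
\end{proof}

\section{Local well-posedness of \texorpdfstring{\eqref{PDE}--\eqref{IE} (proof of Theorem~\ref{ThmMain})}{the system}}\label{SecProof}
Theorem~\ref{ThmIE} lets us eliminate $w$. For $0\le v\in L^1(B_\rho)$, extended by zero, set
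\[
\V(t,v):=\W(t,v)(\nabla H\star v)\quad\text{if }v\ne0,\qquad\V(t,0):=0.
\]
If $v$ is defined on all of $\R^d$, then $\V(t,v)$ means $\V(t,v\one_{B_\rho})$.

\begin{Lemma}[Properties of $\V$]\label{LemV}
The map $\V$ is continuous from $[0,T_0]\times\{0\le v\in L^1(B_\rho)\}$ into $L^\infty$. There is a constant $C_3$ such that, for nonnegative $v,\wv\in L^1(B_\rho)$ of equal mass,
\begin{align}
\|\V(t,v)\|_\infty+\|\nabla\cdot\V(t,v)\|_\infty&\le C_3\|v\|_\infty,\label{Vbound}\\
\|\V(t,v)-\V(t,\wv)\|_\infty+\|\nabla\cdot(\V(t,v)-\V(t,\wv))\|_1&\le C_3\|v-\wv\|_1.\label{VLip}
\end{align}
\end{Lemma}
\begin{proof}
Estimate \eqref{conv} and $\|\W\|_{1,\infty}\le C_1$ give \eqref{Vbound} and the continuity at $v=0$. Continuity elsewhere follows from \eqref{conv} and \eqref{WLip}, because $\W(t,v)=\W(t,v/\|v\|_1)$. For \eqref{VLip}, apply \eqref{conv} with $p=1$ to both terms of
\[
\V(t,v)-\V(t,\wv)=\W(t,v)\big(\nabla H\star(v-\wv)\big)+\big(\W(t,v)-\W(t,\wv)\big)(\nabla H\star\wv),
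\]
and note that $\|\W(t,v)-\W(t,\wv)\|_{1,\infty}\|\wv\|_1\le C_1\rho\|v-\wv\|_1$ by \eqref{WLip} and \eqref{KR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Take $M:=4m_\infty$, $N:=C_3M$, and $r:=\rho/4$. Define $\lambda$ by \eqref{lambda} and put $T_1:=\min\{T_0,2/\lambda\}$. Let $u_0\in U_0$.

\step{1}{The truncated equation}
We construct $u\in X_{T_1}$ such that
\begin{equation}\label{trunc}
\PP_Vu=0,\qquad V(t)=\V(t,\tau(u(t))),\qquad u(0)=u_0.
\end{equation}
Choose an $L^2$-orthonormal sequence $(e_j)$ in $C_c^\infty$ whose span is dense in $H^1$. We seek $u_n=\sum_{j\le n}c_{nj}(t)e_j$ such that, with $v_n:=\tau(u_n)$ and $V_n:=\V(t,v_n)$,
\begin{equation}\label{Gal}
c_{nj}'=\int v_n^2\Delta e_j+f(v_n)V_n\cdot\nabla e_j\,dx,\qquad c_{nj}(0)=\int u_0e_j\,dx\qquad\text{for }j\le n.
\end{equation}
By Lemma~\ref{LemV}, the right-hand side is continuous in $t$ and the coefficients, and for each $j$ it is bounded independently of the coefficients and of $n$. Peano's theorem gives a solution on $[0,T_1]$.

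Let $\Psi(s):=\int_0^sf(\tau(\xi))\,d\xi$, so that $|\Psi(s)|\le LMs^2/2$. Multiplying \eqref{Gal} by $2c_{nj}$, summing over $j$, and integrating by parts, we obtain
\[
\frac d{dt}\|u_n\|_2^2+4\int v_n|\nabla v_n|^2\,dx=-2\int\Psi(u_n)\nabla\cdot V_n\,dx\le LMN\|u_n\|_2^2.
\]
Since $0\le v_n\le\min\{M,|u_n|\}$, it follows that
\begin{equation}\label{energy}
\sup_{[0,T_1]}\|u_n\|_2+\|v_n^{3/2}\|_{L^2(0,T_1;H^1)}+\|v_n^2\|_{L^2(0,T_1;H^1)}\le C.
\end{equation}

By the Arzel\`a-Ascoli theorem and a diagonal argument, along a subsequence $c_{nj}$ converges uniformly for every $j$. In view of \eqref{energy}, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, where $u$ is weakly continuous and $u(0)=u_0$. Put $v:=\tau(u)$ and let $0\le\zeta\in C_c^\infty$. Then $\zeta(u_n-u)\to0$ weakly in $L^2(E_{T_1})$. By Rellich's theorem and dominated convergence, it also tends to zero strongly in $L^2(0,T_1;H^{-1})$. As $\tau$ is nonnegative, nondecreasing, and $1$-Lipschitz,
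\[
\iint_{E_{T_1}}\zeta|v_n-v|^3\,dx\,dt\le\iint_{E_{T_1}}(v_n^2-v^2)\,\zeta(u_n-u)\,dx\,dt\to0.
\]
Here the strong convergence and \eqref{energy} handle the term with $v_n^2$, and the weak convergence handles the term with $v^2$.

Along a further subsequence, $v_n\to v$ a.e. Lemma~\ref{LemV} then gives $V_n(t)\to V(t):=\V(t,v(t))$ in $L^\infty$ for a.e.\ $t$. The bounds \eqref{energy} pass to $u$ and $v$, and dominated convergence in the integrated form of \eqref{Gal} yields
\begin{equation}\label{flux}
\int(u(t)-u_0)\phi\,dx=-\iint_{E_t}J\cdot\nabla\phi\,dx\,ds,\qquad J:=\nabla v^2-f(v)V,\qquad\|J\|_{L^2(E_{T_1})}\le C,
\end{equation}
for $\phi=e_j$, and by density for all $\phi\in H^1$. This proves \eqref{trunc}.

\step{2}{Existence}
By \eqref{Vbound} and Lemma~\ref{LemBar}, we have $0\le u(t)\le M\one_{B_{\rho/2}}$ and $\|u(t)\|_1=m$ on $[0,T_1]$. Hence neither the truncation nor the restriction to $B_\rho$ has any effect: $v=u$ and $V=w(\nabla H\star u)$ with $w(t):=\W(t,u(t))$.

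Since $u$ is bounded and has bounded support, weak continuity in $L^2$ implies condition \ref{D1} of Definition~\ref{DefSol}. For the same reason, $u^2$ and $f(u)V$ are bounded in $L^1\cap L^\infty$ uniformly in time. Conditions \ref{D2} and \ref{D3} therefore follow from \eqref{energy}, \eqref{flux}, and an integration by parts, the test functions being cut off outside $B_\rho$. Condition \ref{D4} holds by Theorem~\ref{ThmIE}.

Both $u$ and $J$ vanish outside $B_{\rho/2}$, so \eqref{flux} also holds for every $1$-Lipschitz $\phi$. Consequently,
\[
\|u(t)-u(s)\|_{KR}\le\Big|\int_s^t\|J(\xi)\|_1\,d\xi\Big|\le C|t-s|^{1/2}.
\]
Together with \eqref{WLip}, this shows that $w\in C([0,T_1];W^{1,\infty})$. Part \ref{M1} is proved.

\step{3}{Stability}
Let $\wu\ge0$ have the regularity of Definition~\ref{DefSol} on some $[t_0,t_1]\subset[0,T_1]$. Suppose that it has mass $m$, is supported in $\oB$, and solves $\partial_t\wu=\Delta\wu^2-\nabla\cdot(f(\wu)\wV)$ with $\wV(t):=\V(t,\wu(t))$. We claim that
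\begin{equation}\label{stab}
\|(u-\wu)(t)\|_1\le C\|(u-\wu)(t_0)\|_1\qquad\text{for }t\in[t_0,t_1].
\end{equation}
For a truncation level above both $u$ and $\wu$,
\[
g:=\PP_{\wV}u-\PP_{\wV}\wu=f(u)\nabla\cdot(\wV-V)+(\wV-V)\cdot\nabla f(u).
\]
By \eqref{fLip}, $f(u)$ is an $L$-Lipschitz function of $u^2$, so $|\nabla f(u)|\le L|\nabla u^2|$. Thus $g$ is square integrable. As $u\le4m_\infty\one_{B_\rho}$, estimate \eqref{VLip} gives $\|g\|_1\le C(1+\|\nabla u^2\|_2)\|u-\wu\|_1$. Applying Lemma~\ref{LemComp} to $(u,\wu)$ and to $(\wu,u)$, we arrive at
\[
\|(u-\wu)(t)\|_1\le\|(u-\wu)(t_0)\|_1+C\int_{t_0}^t\big(1+\|\nabla u^2\|_2\big)\|u-\wu\|_1\,ds.
\]
Gr\"onwall's inequality and \eqref{energy} give \eqref{stab}. Part \ref{M3} follows from \eqref{stab}, \eqref{WLip}, and \eqref{KR}.

\step{4}{Uniqueness}
Let $(\wu,\ww)$ be as in part \ref{M2}. At any time when $\wu(t)\neq0$ is supported in $\oB$, we have
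\begin{equation}\label{ident}
\Y_t(\wu(t),\ww(t))=\W(t,\wu(t))\qquad\text{in }\oB.
\end{equation}
Indeed, the left-hand side agrees with $\ww(t)$ a.e.\ in $\{\wu(t)>0\}$, and $\Y_t(\wu(t),\cdot)$ depends on these values only. So the left-hand side solves \eqref{IEball}, and Theorem~\ref{ThmIE} applies.

By weak continuity, there is a largest $t_0\in[0,T]$ such that $\wu=u$ on $[0,t_0]$. Suppose that $t_0<T$. By \eqref{conv}, the drift $\ww(\nabla H\star\wu)$ and its divergence are bounded. Apply Lemma~\ref{LemBar} from time $t_0$, with this drift, radius $\rho/2$, and truncation level $4\|\wu\|_{L^\infty(E_T)}$. It shows that $\wu$ has mass $m$ and is supported in $\oB$ on some interval $[t_0,t_1]$ with $t_1>t_0$. On this interval, \eqref{ident} gives $\ww(t)=\W(t,\wu(t))$ a.e.\ in $\{\wu(t)>0\}$. Hence Step 3 applies and yields $\wu=u$ on $[t_0,t_1]$, contrary to the choice of $t_0$.

So $\wu=u$ on $[0,T]$. By \eqref{ident}, $\ww(t)=w(t)$ at every point of $\oB$ at which $\ww(t)=\Y_t(\wu(t),\ww(t))$. In particular, this is so a.e.\ in $\{u(t)>0\}$, and by continuity the two functions agree in $\supp u(t)$. Part \ref{M2} is proved.

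\step{5}{Closeness to a reference pair}
Choose $T_*\in(0,T_1]$ with $mT_*+C_2T_*^{1/2}<R_2/2$. The first bound in part \ref{M4} follows from \eqref{Hoelder}. By Theorem~\ref{ThmIE}, $w_0=\W(0,\mu_0)$. Hence, for $t\le T_*$,
\[
\|w(t)-w_0\|_{1,\infty}\le\frac{C_1}m\Big(mt+C_2t^{1/2}+\frac{R_2}2\Big)<\frac{C_1R_2}m\le R_1.\qedhere
\]
\end{proof}

\begin{Example}[Admissible initial values]
Let $u_0\ge0$ be bounded and not zero, with compact support in $B_{1/8}$. Then $u_0\in U_0$ for some $\rho<1/2$, with $m=\|u_0\|_1$ and $m_\infty=\|u_0\|_\infty$. Theorem~\ref{ThmMain} applies whatever the mass and the shape of $u_0$. No further concentration towards a point mass, as in the closing example of \cite{RZ}, is needed.
\end{Example}

\end{document}
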